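\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\xin}{x_{\rm in}}
\newcommand{\xout}{x_{\rm out}}
\newcommand{\tx}{\tilde x}
\setlist{itemsep=1pt,topsep=3pt}

\title{Momentum Methods and Their Flows Have the Same Worst Cases}
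\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Differential equations for momentum methods are derived by sending the step to
zero on a fixed objective. Complexity bounds need steps of order \(1/L\), where
the iterates and the flow on the same objective separate. We prove that the flow
is nevertheless an exact model of the worst case. Let the gradient be queried at
extrapolation \(\tau>1/2\), with step \(h\) and \(hL(1+2\tau)<4\). Then every long
run on a smooth convex function stays close to an exact solution of the flow on
\emph{another} convex function, uniformly in the objective and the dimension.
This holds for every linear second-order flow with smooth time-varying damping
and memory. Hence the worst-case distance and objective gap of the method
converge to those of the flow. A dimension-free bound for the flow becomes a
bound for the algorithm, with the same leading constant, however it was proved.
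A proximal version covers composite problems. Outside the closure of the stated
region, the worst case grows exponentially for every flow. One unit of flow time
costs \((1+o(1))\sqrt{L/2}\) gradients, and no deterministic method can lower this
price for all flows. The proof stores the energy lost by the discretization in
fast oscillations of additional coordinates.
\end{abstract}

\section{Introduction}\label{sec:intro}

Accelerated methods are often designed and analyzed in continuous time. The
recursion
\begin{equation}\label{eq:M}
x_k=x_{k-1}+\beta_k(x_{k-1}-x_{k-2})
-h\nabla f\bigl(x_{k-1}+\tau(x_{k-1}-x_{k-2})\bigr),
\end{equation}
with \(h=\Delta^2\) and \(\beta_k=1-\Delta\theta(k\Delta)\), is modeled by
\begin{equation}\label{eq:hb}
\ddot X+\theta(t)\dot X+\nabla f(X)=0
\end{equation}
\cite{Pol64,SBC16}. For fixed \(f\), the iterates converge to the flow as
\(\Delta\to0\). This limit says little about complexity, because useful methods
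keep \(hL\) of order one. For example, on \(f(x)=\frac L2\min(x,0)^2\), the flow
bounces elastically off the origin. Nesterov's method~\cite{Nes83} with
\(h=1/L\) stops there. A theorem about the flow has therefore required a second
proof for the algorithm, and sometimes no such proof exists: heavy ball has the
same flow and does not accelerate~\cite{GTD}. We determine when the second proof
is unnecessary.

\paragraph{Shadowing and the half-step rule.}
Put \(y=hL\). Pasechnyuk-Vilensky and Tak\'a\v c~\cite{PT} showed that, for
constant damping and strongly convex objectives, \eqref{eq:M} has the same
leading linear rate as~\eqref{eq:hb} in the region
\begin{equation}\label{eq:region}
\tau>\tfrac12,\qquad y(1+2\tau)<4 .
\end{equation}
They computed the two rates and found them equal. They also asked what survives
for time-varying methods~\cite[Section~9]{PT}.

We show that the equality comes from a statement about trajectories. In the
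region~\eqref{eq:region}, each run of the method is close to an exact solution of
the flow. The solution belongs to a different convex objective on a larger space.
Since a worst-case theorem covers all objectives, it covers this one, and so it
bounds the run. Neither worst case has to be known.

\paragraph{Contributions.}
Theorem~\ref{thm:main} proves this shadowing property for arbitrary smooth
damping and memory kernels, with or without strong convexity. It also covers the
accelerated proximal gradient method. Theorem~\ref{thm:value} deduces that the
last-iterate worst case of the method converges to that of the flow. It also
shows that the region is sharp for every flow, up to its boundary.
Theorem~\ref{thm:run} isolates the properties of a scheme that the proof uses.

Corollary~\ref{cor:long} transfers linear rates over infinite horizons for
time-varying damping. Corollary~\ref{cor:price} gives the exact cost of flow time
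in gradients. It also carries oracle lower bounds back to differential equations:
on \(m\)-strongly convex functions, no choice of damping or memory improves the
exponent \(\sqrt{m/2}\) of the best constant damping.

\paragraph{Related work: flows and their discretizations.}
Rate-preserving schemes have been obtained by discretizing a given Lyapunov
function or duality gap~\cite{WWJ16,WRJ21,DO19}. Weak discrete gradients
systematize this for a family of Lyapunov proofs~\cite{USM23}. Other approaches
refine the equation~\cite{SDJS22} or use accurate integrators under higher
smoothness~\cite{ZMSJ18}. Orvieto and Lucchi~\cite{OL19} prove shadowing on the
same objective, using contraction or hyperbolicity. For first-order gradient
flows, implicit Euler has error bounds independent of smoothness~\cite{NSV00};
the example above shows that this fails for~\eqref{eq:hb}. Our transfer uses no
certificate for the flow and no bound on its smoothness constant.

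\paragraph{Related work: exact worst cases and fast oscillations.}
Performance estimation computes discrete worst cases~\cite{DT14,THG17}. Its
continuous analogues give upper bounds for flows~\cite{MTB23,KY23}. For constant
damping, the flow estimates are due to~\cite{ADR22}. Mixtures of spirals prove
sharpness for Nesterov's method~\cite{PS26} and for the flow~\cite{PT}. We borrow
these spirals and give them a time-varying amplitude. Our energy inequality is a
time-domain form of the lag-one certificate of~\cite{Gan22,PT}, and our divergent
trajectories adapt those of~\cite{GTD,TA,PT}. Hidden oscillatory energy and its
virial identity are classical in the homogenization of stiff mechanical
systems~\cite{Bor98}. Realizing a strict subsolution by oscillations is the idea
of convex integration~\cite{DS09}.

\paragraph{Organization.}
Section~\ref{sec:main} states the main theorems. Section~\ref{sec:heat}
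constructs exact solutions from relaxed ones, and Section~\ref{sec:runs}
constructs relaxed solutions from discrete runs. Section~\ref{sec:cons} treats
long horizons and optimality. The appendices contain the proofs.

\section{The Flows, the Methods and the Main Theorem}\label{sec:main}

\paragraph{Notation and scope.}
All spaces are Euclidean, of arbitrary finite dimension. For \(0\le m<L\), the
class \(\cF_{m,L}\) consists of the \(m\)-strongly convex functions with
\(L\)-Lipschitz gradient that attain their minimum. We translate so that \(0\) is
a minimizer and the minimum is \(0\). Put \(\cF_m=\bigcup_{L>m}\cF_{m,L}\), and
write \(f^\circ=f-\frac m2\norm\cdot^2\) for the convex part of \(f\).

We use convex interpolation~\cite{AM17,THG17}. Data \((x_i,g_i,f_i)\), indexed by
any set, are the points, gradients and values of a convex function with
\(L\)-Lipschitz gradient if and only if
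\begin{equation}\label{eq:interp}
f_j-f_i-\ip{g_i}{x_j-x_i}\ge\tfrac1{2L}\norm{g_j-g_i}^2\qquad\text{for all }i,j .
\end{equation}

\subsection{Linear flows}

Fix \(T>0\), \(m\ge0\) and smooth real functions \(\theta\) on \([0,T]\) and \(K\)
on \([0,T]^2\). No sign conditions are imposed. The \emph{flow} on \(F\in\cF_m\) is
\begin{equation}\label{eq:flow}
\ddot X(t)+\theta(t)\dot X(t)+\int_0^tK(t,s)\dot X(s)\,ds+\nabla F(X(t))=0 .
\end{equation}
A solution starts \emph{from rest} if \(\dot X(0)=0\). We also write the flow as
\(\ddot X+\cD X+\nabla F^\circ(X)=0\), where
\[
\cD X(t)=\theta(t)\dot X(t)+\int_0^tK(t,s)\dot X(s)\,ds+mX(t).
\]
Integration by parts gives
\begin{equation}\label{eq:order0}
\sup_t\norm{\cD X(t)-\theta(t)\dot X(t)}\le C\sup_t\norm{X(t)} .
\end{equation}

\begin{remark}[Generality]
The continuous analogue of a general fixed-step method is
\(\dot X(t)=-\int_0^tH(t,s)\nabla F(X(s))\,ds\)~\cite{KY23}. If \(H\) is smooth and
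\(H(t,t)>0\), a change of time gives \(H(t,t)=1\). Differentiating, inverting the
resulting Volterra equation and integrating by parts then
gives~\eqref{eq:flow}.
\end{remark}

\subsection{The half-step discretization}

Fix \(y>0\) and \(\tau\ge0\). For a number of steps \(N\), put
\(\Delta=T/N\), \(t_k=k\Delta\) and \(L=y/\Delta^2\). The smoothness bound thus
grows with \(N\), while \(hL=\Delta^2L\) stays equal to \(y\). Let
\(\tau_k=\tau+O(\Delta)\) uniformly in \(k\), and
\[
d_k=\theta(t_k)v_{k-1}+\Delta\sum_{j=1}^{k-1}K(t_k,t_j)v_j .
\]
On \(f\in\cF_{m,L}\), the method is
\begin{equation}\label{eq:method}
\tx_k=x_{k-1}+\tau_k\Delta v_{k-1},\qquad
v_k=v_{k-1}-\Delta\bigl(d_k+\nabla f(\tx_k)\bigr),\qquad
x_k=x_{k-1}+\Delta v_k
\end{equation}
for \(1\le k\le N\). Its input and output are defined by gradient steps:
\[
v_0=0,\qquad x_0=\xin-\tfrac1L\nabla f(\xin),\qquad
\xout=\tx_N-\tfrac1L\nabla f(\tx_N).
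\]
It uses \(N+1\) gradients. For \(K=0\) it is~\eqref{eq:M}. The choice \(y=1\),
\(\tau_k=\beta_k\) is Nesterov's method, and then \(\xout=x_N\).

For composite problems, let \(f\) be \(m\)-strongly convex with \(L\)-Lipschitz
gradient, and let \(\psi\) be proper, closed and convex. Normalize the sum
\(f+\psi\) as above. The proximal method is
\begin{equation}\label{eq:prox}
\tx_k=x_{k-1}+\Delta v_{k-1}-\Delta^2d_k,\qquad
x_k=\prox_{\Delta^2\psi}\bigl(\tx_k-\Delta^2\nabla f(\tx_k)\bigr),
\end{equation}
with \(v_k=(x_k-x_{k-1})/\Delta\), \(v_0=0\), \(x_0=\xin\) and \(\xout=x_N\). For
\(K=0\) it is the iteration of FISTA~\cite{BT09} with momenta \(\beta_k\).

\begin{theorem}[Shadowing]\label{thm:main}
Assume~\eqref{eq:region}. For every \(\eta>0\) there is \(N_0\) with the following
property. Let \(N\ge N_0\), \(d\ge1\) and \(f\in\cF_{m,L}(\R^d)\), and run
\eqref{eq:method} from a point with \(\norm{\xin}^2+f(\xin)\le1\). Then there are a
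function \(F\in\cF_m\) on a Euclidean space containing \(\R^d\) and a solution
\(X\) of~\eqref{eq:flow} from rest such that
\begin{gather*}
\max_{0\le k\le N}\norm{X(t_k)-x_k}\le\eta,\qquad
\norm{X(0)-\xin}\le\eta,\qquad\norm{X(T)-\xout}\le\eta,\\
F(X(0))\le f(\xin)+\eta,\qquad F(X(T))\ge f(\xout)-\eta .
\end{gather*}
The same holds for~\eqref{eq:prox} with \(y<1\), with \(f+\psi\) in place of
\(f\).
\end{theorem}

The threshold \(N_0\) does not depend on \(f\), \(\psi\) or \(d\).

\subsection{Equality of the worst cases}

Fix weights \(A>0\) and \(B_1,B_2\ge0\). The \emph{worst-case value} of the flow is
\[
W=\sup\bigl\{B_1\norm{X(T)}^2+B_2F(X(T)):\ \norm{X(0)}^2+AF(X(0))\le1\bigr\},
\]
taken over all dimensions, all \(F\in\cF_m\) and all solutions from rest. It is
finite by the energy identity and Gronwall's inequality. Define \(W_N\) for the
method in the same way, using \(\xin\), \(\xout\) and its own class of objectives.

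\begin{theorem}[Exact worst cases and the wall]\label{thm:value}
Consider any flow~\eqref{eq:flow}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For~\eqref{eq:method} under~\eqref{eq:region}, and for~\eqref{eq:prox} with
\(y<1\),
\[
\lim_{N\to\infty}W_N=W .
\]
\item For~\eqref{eq:method} with \(\tau<\frac12\) or \(y(1+2\tau)>4\), and
\(B_1>0\), there is \(\rho>1\) such that \(W_N\ge\rho^N\) for all large \(N\).
\end{enumerate}
\end{theorem}

Inside the region, extrapolation has no effect on the limiting worst case, and
the step only sets the time scale \(T=N\sqrt{y/L}\).

As an example, take \(m=0\), \(K=0\) and \(\theta=3/(t+s_0)\) with \(s_0>0\). The
Lyapunov function of~\cite{SBC16} gives
\(F(X(T))\le(2\norm{X(0)}^2+s_0^2F(X(0)))/(T+s_0)^2\). Part~(a) turns this into
\[
f(\xout)\le(1+o(1))\,\frac{2\norm{\xin}^2+s_0^2f(\xin)}{(T+s_0)^2} .
\]
As \(s_0\to0\), the coefficient of \(\norm{\xin}^2\) becomes \(2L/(yN^2)\). At
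\(y=1\) this is Nesterov's constant. As \(y\uparrow2\) it is the constant of the
optimized gradient method~\cite{KF16}. No discrete potential for this damping is
needed.

\section{Heated Paths}\label{sec:heat}

The method loses energy at impacts, whereas the flow loses it only through
\(\cD\). The flow can, however, move energy into oscillations of small amplitude
and high frequency. These are invisible in the position. We describe them by
their speed \(a(t)\), and write \(U(t)\) for the potential energy plus their
kinetic energy.

\begin{definition}\label{def:heat}
A \emph{heated path} consists of a smooth curve \(Y\) and smooth functions \(U\)
and \(a>0\) on \([0,T]\) with the following properties. With
\(G=-\ddot Y-\cD Y\),
\begin{gather}
\dot U=\ip G{\dot Y}-\theta a^2,\label{eq:H1}\\
S(s,t):=\bigl(U-\tfrac12a^2\bigr)(s)-\bigl(U-\tfrac32a^2\bigr)(t)
-\ip{G(t)}{Y(s)-Y(t)}>0 .\label{eq:H2}
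\end{gather}
In~\eqref{eq:H2}, \(s\) and \(t\) range over \([0,T]\cup\{\star\}\), not both equal
to \(\star\). All of \(Y,G,U,a\) vanish at the index \(\star\), which represents
the minimizer.
\end{definition}

Thus \(G\) need only be a subgradient up to the error \(a^2\). The price is the
extra friction in~\eqref{eq:H1}.

\begin{theorem}[Realization]\label{thm:real}
Let \((Y,U,a)\) be a heated path in a space \(\mathsf H\), and let \(\epsilon>0\).
There are \(J\), a function \(F\in\cF_m\) on \(\mathsf H\oplus\C^J\) and a solution
\(X=(Y,\xi)\) of~\eqref{eq:flow} such that, for all \(s,t\in[0,T]\),
\begin{gather*}
\norm{\xi(t)}\le\epsilon,\qquad
\bigl|\norm{\dot\xi(t)}^2-a(t)^2\bigr|\le\epsilon,\qquad
\ip{\dot\xi(s)}{\dot\xi(t)}\ge-\epsilon,\\
\bigl|F^\circ(X(t))-U(t)+\tfrac12a(t)^2\bigr|\le\epsilon .
\end{gather*}
\end{theorem}

\begin{remark}[The exponent \(\theta/3\)]
For \(Y=0\), the conditions reduce to \(\frac23U<a^2<2U\) and
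\(\dot U=-\theta a^2\). Every flow therefore has solutions whose energy ratio over
\([0,T]\) is arbitrarily close to \(\exp(-\frac23\int_0^T\theta)\). This is the
time-varying form of the distance exponent \(\theta/3\)
in~\cite[Theorem~3.1]{PT}.
\end{remark}

At the two endpoints we exchange kinetic and potential energy by adding a steep
one-sided quadratic. Write
\(\cE^\circ(t)=F^\circ(X(t))+\frac12\norm{\dot X(t)}^2\).

\begin{lemma}[Walls]\label{lem:wall}
Let \(X\) solve~\eqref{eq:flow} for \(F\in\cF_m\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item Put \(P=\dot X(0)\). Suppose \(\ip P{X(0)}<0\) and \(\ip P{\dot X}>0\) on
\([0,T]\). Then \(X\) is a uniform limit of solutions from rest for functions in
\(\cF_m\). Their velocities converge locally uniformly on \((0,T]\). Their initial
energies, final energies and final values converge to those of \(X\).
\item Let \(Q\) be a unit vector with \(\ip Q{\dot X(T)}>0\) and
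\(\ip Q{X(T)}>\max\{0,\ip Q{X(t)}\}\) for all \(t<T\). Then \(X\) is a uniform limit
of solutions for functions in \(\cF_m\) with the same initial position, velocity
and value. Their final energies converge to that of \(X\), and their final values
converge to \(F(X(T))+\frac12\ip Q{\dot X(T)}^2\).
\end{enumerate}
\end{lemma}

\section{Shadowing of Dissipative Runs}\label{sec:runs}

The following definition lists what we need from a discretization.

\begin{definition}\label{def:run}
Let \(\varphi\) be closed and convex, with \(\varphi\ge\varphi(0)=0\). A
\emph{\(C\)-dissipative run} consists of \((x_k,v_k,z_k,E_k)_{k=0}^N\) and
\((g_k,b_k,\varepsilon_k)_{k=1}^N\) satisfying the following.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item \(x_k=x_{k-1}+\Delta v_k\) and \(v_k=v_{k-1}-\Delta(g_k+b_k)\), with
\[
\norm{b_k-d_k-mx_k}\le C\Delta,\qquad\norm{z_k-x_k}\le C\Delta,\qquad
\norm{x_0}\le C,\qquad E_k\le C .
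\]
\item \(\varphi(x)\ge\varphi(z_k)+\ip{g_k}{x-z_k}-\varepsilon_k\) for all \(x\).
\item \(e_k:=E_k-\varphi(z_k)-\frac12\norm{v_k}^2\ge0\) and
\(E_k-E_{k-1}+\Delta\ip{b_k}{v_k}\le C\Delta^2\).
\item \(\sum_{k=1}^N(e_k+\varepsilon_k+\Delta^2\norm{g_k}^2)\le C\).
\end{enumerate}
\end{definition}

A single step may change the velocity by an amount of order one, and it may lose
a fixed fraction of the energy. So the usual local error of the scheme need not
be small.

\begin{theorem}[Dissipative runs are shadowed]\label{thm:run}
For all \(C,\eta>0\) there is \(N_0\) such that every \(C\)-dissipative run with
\(N\ge N_0\) admits a function \(F\in\cF_m\) on a larger space and a solution \(X\)
of~\eqref{eq:flow} with
\begin{gather*}
\max_k\norm{X(t_k)-x_k}\le\eta,\qquad\cE^\circ(0)\le E_0+\eta,\\
\cE^\circ(T)\ge E_N-\eta,\qquad F^\circ(X(T))\ge\varphi(z_N)-\eta .
\end{gather*}
If \(v_0=0\), then \(X\) starts from rest. The number \(N_0\) depends on the flow
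only through \(m\) and bounds on \(T\), \(1/T\) and the \(C^1\) norms of \(\theta\)
and \(K\).
\end{theorem}

\paragraph{Why impacts disappear.}
Take the normalized orthogonal sum of \(n\) copies of the run, shifted by
\(1,\dots,n\) steps. Convexity is preserved by orthogonal sums. If \(n\Delta\) is
small, the sum stays close to the original path. By (D4), its velocity changes by
only \(O(n^{-1/2})\) per step. Its force is then an approximate subgradient along
a smooth interpolation. The energy lost in (D3) is put into \(a\). An energy gain
would require \(a^2<0\), which explains why the inequality matters.

\begin{proposition}[The half step gives dissipation]\label{prop:diss}
Under the hypotheses of Theorem~\ref{thm:main}, for large \(N\), the iterates
belong to a \(C\)-dissipative run with \(C\) independent of \(N\), the objective
and the dimension. Moreover \(\xin-x_0\) and \(\xout-x_N\) are \(O(\Delta)\), and
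\[
E_0\le f^\circ(\xin)+O(\Delta),\qquad
\varphi(z_N)\ge f^\circ(\xout)-O(\Delta).
\]
For~\eqref{eq:prox}, replace \(f\) by \(f+\psi\) in these inequalities.
\end{proposition}

\section{Long Horizons and the Price of Flow Time}\label{sec:cons}

The shadowing solution has no more energy than the run at the start, and no less
at the end, up to \(\eta\). The comparison can therefore be repeated on
consecutive blocks.

\begin{corollary}[Transfer of linear rates]\label{cor:long}
Let \(m>0\) and \(K=0\). Let \(\theta\) be smooth on \([0,\infty)\), with \(\theta\)
and \(\dot\theta\) bounded. Suppose that, for all \(F\in\cF_m\) and all solutions,
the energy \(\cE=F(X)+\frac12\norm{\dot X}^2\) satisfies
\[
\cE(t)\le C_0e^{-2c(t-s)}\cE(s)\qquad(0\le s\le t).
\]
Assume~\eqref{eq:region} and let \(c'<c\). There is \(C'\) such that, for all
small \(\Delta\) and all \(f\in\cF_{m,y/\Delta^2}\), the iterates
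of~\eqref{eq:method} satisfy
\[
\norm{x_k}^2\le C'e^{-2c'k\Delta}f(\xin)\qquad(k\ge0).
\]
The same holds for~\eqref{eq:prox} with \(y<1\), with \(f+\psi\) in place of
\(f\).
\end{corollary}

For constant damping, the flow estimate of~\cite[Theorem~3.1]{PT} now yields the
leading constant in the upper bound of~\cite[Theorem~2.6]{PT}. The corollary also
applies to periodic and aperiodic damping, where no formula for the exponent is
needed.

The region~\eqref{eq:region} allows every \(y<2\). This determines the cost of
realizing a flow.

\begin{corollary}[The price of flow time]\label{cor:price}
Let \(L\to\infty\) with the flow fixed.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every flow has a discretization that uses \((1+o(1))T\sqrt{L/2}\) gradients
and has worst-case value at most \(W+o(1)\) on \(\cF_{m,L}\).
\item Let \(m>0\) and \((B_1,B_2)=(1,A)\). For every damping and every memory
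kernel,
\[
W\ge e^{-\sqrt{2m}\,T}.
\]
\item For the same weights, every \(m>0\) and every \(p<1/\sqrt2\), there is a flow
whose value \(W+o(1)\) cannot be guaranteed by any deterministic first-order
method with at most \(pT\sqrt L\) oracle calls.
\end{enumerate}
\end{corollary}

Parts (b) and (c) use the oracle lower bound of Drori and Taylor~\cite{DT22}.
Part~(b) extends the optimum over constant damping
in~\cite[Corollary~3.2]{PT} to all flows~\eqref{eq:flow}. Continuous-time lower
bounds based on quadratics appear in~\cite{MJ20}.

\section{Conclusions}

Beyond the half-step wall, a momentum method and its flow have the same limiting
worst case. Upper bounds pass from the flow to the method, and oracle lower
bounds pass in the other direction. The results are asymptotic in the number of
steps, and they leave three questions open.
\begin{itemize}
\item \emph{Error rates.} Our treatment of the last iterate uses a pigeonhole
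argument and gives no useful rate for \(W_N-W\). Is the error polynomial in
\(1/N\)?
\item \emph{Singular coefficients.} We cover \(\theta=\alpha/(t+s_0)\) for every
\(s_0>0\), but not \(s_0=0\). Singular damping at the final time, which is used for
gradient-norm criteria, is also excluded.
\item \emph{The converse over infinite horizons.} Corollary~\ref{cor:long} is
one-sided. The exponents agree for constant damping~\cite{PT}. Do they agree for
every periodic damping?
\end{itemize}

\appendix

\section{Proofs for Section~\ref{sec:heat}}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
\emph{The oscillation.} We use the real inner product on \(\C^J\). Put
\[
r_0(u)=\int_0^12(1-\lambda)\cos(\lambda u)\,d\lambda
=\Bigl(\frac{\sin(u/2)}{u/2}\Bigr)^2 .
\]
This function is nonnegative, tends to \(0\) at infinity, and satisfies
\(\sup_{|u|\ge1}r_0(u)<1\). We choose a small \(\delta>0\) first and a large
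\(\Omega\) afterwards. Move the mass of \([0,\delta]\) to \(\delta\) and discretize
the integral. This gives frequencies \(\lambda_j\in[\delta,1]\) and probability
weights \(\nu_j\), \(1\le j\le J\), such that
\(r(u)=\sum_j\nu_j\cos(\lambda_ju)\) satisfies
\[
|r(u)-r_0(u)|\le5\delta\qquad(|u|\le\Omega T).
\]
Define
\[
\xi_j(t)=\frac{\sqrt{\nu_j}}{\Omega\lambda_j}\,a(t)e^{i\Omega\lambda_jt},\qquad
\Gamma=-\ddot\xi-\cD\xi,\qquad X=(Y,\xi),\qquad\mathbf G=(G,\Gamma).
\]
Below, constants may depend on the path and on \(\delta\), but not on \(\Omega\)
or \(J\). We have \(\xi=O(\Omega^{-1})\). By~\eqref{eq:order0},
\(\cD\xi=\theta\dot\xi+O(\Omega^{-1})\). Differentiation gives
\begin{align}
\ip{\dot\xi(s)}{\dot\xi(t)}&=a(s)a(t)\,r(\Omega(s-t))+O(\Omega^{-1}),\label{eq:c1}\\
\ip{\Gamma(t)}{\xi(s)}&=a(s)a(t)\,r(\Omega(s-t))+O(\Omega^{-1}),\label{eq:c2}\\
\ip{\dot{\mathbf G}(t)}{\dot X(s)}
&=\Omega^2a(s)a(t)\sum_j\nu_j\lambda_j^2\cos(\Omega\lambda_j(s-t))+O(\Omega).
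\label{eq:c3}
\end{align}

\emph{Function values.} Put
\(V(t)=U(0)-\frac12a(0)^2+\int_0^t\ip{\mathbf G}{\dot X}\). By~\eqref{eq:c1},
\[
\int_0^t\ip\Gamma{\dot\xi}
=-\tfrac12\bigl(a(t)^2-a(0)^2\bigr)-\int_0^t\theta a^2+O(\Omega^{-1}).
\]
Adding the integral of \(\ip G{\dot Y}\) and using~\eqref{eq:H1} gives
\begin{equation}\label{eq:V}
V=U-\tfrac12a^2+O(\Omega^{-1}).
\end{equation}

\emph{Interpolation.} Let
\(B(s,t)=V(s)-V(t)-\ip{\mathbf G(t)}{X(s)-X(t)}\), with zero data at \(\star\).
By~\eqref{eq:c2} and~\eqref{eq:V},
\[
B(s,t)=S(s,t)-a(s)a(t)\,r(\Omega(s-t))+O(\Omega^{-1}),
\]
where the middle term is absent if one index is \(\star\). Pairs containing
\(\star\) therefore have a uniform positive margin for large \(\Omega\).

Suppose \(\Omega|s-t|\ge1\). Near the diagonal, use \(S(t,t)=a(t)^2\) and
\(\sup_{|u|\ge1}r_0<1\). Away from it, use \(S>0\) and the decay of \(r_0\). For
large \(\Omega\), these give
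\[
S(s,t)-a(s)a(t)\,r_0(\Omega(s-t))\ge c_0>0,
\]
with \(c_0\) independent of \(\delta\). If \(5\delta\max a^2\le c_0/2\), then
\(B(s,t)\ge c_0/4\) for large \(\Omega\).

Suppose \(\Omega|s-t|\le1\). The cosines in~\eqref{eq:c3} are at least
\(\cos1>0\). Hence, for large \(\Omega\),
\[
B(s,t)=\int_t^s\!\!\int_t^u\ip{\dot{\mathbf G}(u')}{\dot X(u)}\,du'\,du
\ge c_1\Omega^2(s-t)^2,\qquad c_1>0 .
\]
Finally, \(\mathbf G=O(\Omega)\) and \(\dot{\mathbf G}=O(\Omega^2)\). All pairs
thus satisfy~\eqref{eq:interp} with a smoothness constant of order \(\Omega^2\).
Let \(F^\circ\) be a convex interpolant of the data \((X,\mathbf G,V)\) and
\((0,0,0)\). Then \(F=F^\circ+\frac m2\norm\cdot^2\) lies in \(\cF_m\), and \(X\)
solves~\eqref{eq:flow} by the definition of \(\mathbf G\). The four estimates
follow from \(\xi=O(\Omega^{-1})\), \eqref{eq:c1}, \eqref{eq:V} and
\(r\ge-5\delta\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wall}]
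(a) Put \(\hat P=P/\norm P\), and add to \(F\) the wall
\(\frac12M^2\ip{\hat P}{X(0)-x}_+^2\). It vanishes at the origin, so the new
function is in \(\cF_m\). Let \(X_M\) start from rest at \(X(0)-P/M\). The wall has
initial value \(\frac12\norm P^2\). The energy estimate bounds \(X_M\) and
\(\dot X_M\) uniformly in \(M\), so all forces other than that of the wall are
bounded.

In the time variable \(Mt\), the quantity \(M\ip{\hat P}{X(0)-X_M}\) therefore
converges in \(C^1\) to \(\norm P\cos(Mt)\) until it vanishes. The solution leaves
the wall at time \(O(1/M)\), with position \(X(0)+o(1)\) and velocity \(P+o(1)\).
From then on, continuous dependence for the fixed function \(F\) keeps it
\(C^1\)-close to \(X\). Since \(\ip P{\dot X}>0\), it does not return to the wall.

(b) Put \(T_M=T-\pi/(2M)\), and add the wall \(\frac12M^2\ip Q{x-X(T_M)}_+^2\). For
large \(M\), it vanishes at the origin and on \(X([0,T_M])\). The solution is thus
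unchanged up to time \(T_M\). Under the same rescaling, the remaining time is a
quarter period of the limiting oscillator. At time \(T\), the velocity along
\(Q\) tends to \(0\), and the value of the wall tends to
\(\frac12\ip Q{\dot X(T)}^2\). The position and the other velocity components
change by \(o(1)\).
\end{proof}

\section{Proofs for Section~\ref{sec:runs}}

\begin{proof}[Proof of Theorem~\ref{thm:run}]
We let \(N\to\infty\). All \(O\) and \(o\) terms are uniform over the runs and over
flows with the stated bounds. By (D1) and (D3), the quantities \(x_k\), \(v_k\),
\(b_k\) and \(\varphi(z_k)\) are bounded.

\emph{Step 1: the window.} For \(z\in\{z_0,z_N\}\), put
\[
\mathsf e_z(\lambda)=\min_x\Bigl\{\varphi(x)+\frac{\norm{x-z}^2}{2\lambda\Delta^2}\Bigr\}.
\]
This function of \(\lambda\) is nonincreasing, with values in \([0,C]\). For
\(n_j=2^{6^j}\), the intervals \([n_j^{1/2},n_j^3]\) are adjacent. Let
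\(j_0\to\infty\) so slowly that \(n_{2j_0}\Delta\to0\). Among
\(j_0\le j\le2j_0\), some \(n=n_j\) satisfies
\[
\mathsf e_z(n^{1/2})-\mathsf e_z(n^3)\le2C/j_0\qquad\text{for both }z .
\]
Thus \(n\to\infty\) and \(n\Delta\to0\). Let \(w_z\) be the minimizer defining
\(\mathsf e_z(n^{1/2})\). Then \(\varphi(w_z)\le\varphi(z)\) and
\(\norm{w_z-z}=O(n^{1/4}\Delta)\). Whenever \(\norm{x-z}=O(n\Delta)\),
\begin{equation}\label{eq:flat}
\varphi(x)\ge\mathsf e_z(n^3)-O(1/n)\ge\varphi(w_z)-o(1).
\end{equation}

\emph{Step 2: padding.} Extend the run by \(2n\) steps at each end. For \(k>N\),
put \(b_k=b_N+\theta(T)(v_{k-1}-v_{N-1})\) and
\[
z_k=\prox_{\Delta^2\varphi}\bigl(z_{k-1}+\Delta v_{k-1}-\Delta^2b_k\bigr),\qquad
v_k=(z_k-z_{k-1})/\Delta,
\]
using \(w_{z_N}\) in place of \(z_N\) in the first step. The optimality condition
is \(v_k=v_{k-1}-\Delta(g_k+b_k)\) with \(g_k\in\partial\varphi(z_k)\). By
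convexity,
\[
\varphi(z_k)+\tfrac12\norm{v_k}^2+\tfrac12\norm{v_k-v_{k-1}}^2
\le\varphi(z_{k-1})+\tfrac12\norm{v_{k-1}}^2-\Delta\ip{b_k}{v_k}.
\]
Summing, and using Gronwall's inequality and~\eqref{eq:flat}, gives
\begin{equation}\label{eq:pad}
\varphi(z_k)+\tfrac12\norm{v_k}^2\le E_N+o(1),\qquad
\norm{v_k}^2\le\norm{v_N}^2+o(1)\qquad(k>N).
\end{equation}
The sum of \(\Delta^2\norm{g_k}^2\) over these steps is bounded.

For \(k\le0\), reverse time. Put \(b_k=\theta(0)v_k+mx_0\) and
\[
z_k=\prox_{\Delta^2\varphi}\bigl(z_{k+1}-\Delta v_k-\Delta^2b_k\bigr),\qquad
v_{k-1}=(z_{k+1}-z_k)/\Delta,
\]
using \(w_{z_0}\) in place of \(z_1\) in the first step. This redefines \(z_0\).
The same argument gives
\begin{equation}\label{eq:pad2}
\varphi(z_k)+\tfrac12\norm{v_{k-1}}^2\le E_0+o(1),\qquad
\norm{v_{k-1}}^2\le\norm{v_0}^2+o(1)\qquad(k\le0).
\end{equation}

Extend \(x_k\) by \(x_k=x_{k-1}+\Delta v_k\). On the added steps put
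\(\varepsilon_k=0\), and let \(E_k\) equal \(E_0\) on the left and \(E_N\) on the
right. The extended sequence satisfies the two recursions in (D1), the inequality
(D2), and
\begin{equation}\label{eq:ext}
\norm{z_k-x_k}=O(n^{1/4}\Delta),\qquad
\sum_k(\varepsilon_k+\Delta^2\norm{g_k}^2)=O(1).
\end{equation}

\emph{Step 3: the sum of shifts.} For a vector sequence \(q\), put
\(\mathbf q_k=n^{-1/2}(q_{k+1},\dots,q_{k+n})\). For a scalar sequence, a bar
denotes the mean over the same indices. Embed the original space isometrically by
\(x\mapsto n^{-1/2}(x,\dots,x)\). Write \(\varphi_k=\varphi(z_k)\).
By~\eqref{eq:ext} and boundedness,
\begin{equation}\label{eq:small}
\Delta\norm{\mathbf g_k}=O(n^{-1/2}),\qquad
\norm{\mathbf v_k-\mathbf v_{k-1}}=o(1),\qquad
\bar\varepsilon_k+|\bar\varphi_k-\bar\varphi_{k-1}|=O(1/n).
\end{equation}
Averaging (D2) gives
\begin{equation}\label{eq:avg}
\bar\varphi_j\ge\bar\varphi_k+\ip{\mathbf g_k}{\mathbf z_j-\mathbf z_k}-O(1/n).
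\end{equation}
This also holds when either index is \(\star\), with zero data there.

Interpolate \(\mathbf x_k\) linearly at the times \(k\Delta\). Convolve with a
smooth nonnegative bump supported in \([-\Delta,\Delta]\), whose translates by
\(\Delta\mathbb Z\) sum to \(1/\Delta\). The first two derivatives of the result are
convex combinations of neighboring \(\mathbf v_k\) and of neighboring
\(-(\mathbf g_k+\mathbf b_k)\), respectively. Compose with the increasing affine
map \(\alpha\) from \([0,T]\) onto \([-(n+3)\Delta,(N+3)\Delta]\), and call the curve
\(Y\). Note that \(\dot\alpha=1+o(1)\). The same smoothing, applied to
\(\bar\varphi_k\) and \(\bar E_k\), gives functions \(\Phi\) and \(E\), with
\(E(0)=E_0\) and \(E(T)=E_N\).

Let \(x(t)\) interpolate the original run linearly. Then \(Y=x+o(1)\) uniformly.
For \(k\) within \(O(1)\) of \(\alpha(t)/\Delta\), \eqref{eq:small} gives
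\(\mathbf v_k=\dot Y(t)+o(1)\). Each component of \(\mathbf b_k\) consists of a
friction term and a term equal to \((\cD x-\theta\dot x)(t)+o(1)\).
By~\eqref{eq:order0}, it follows that \(\mathbf b_k=\cD Y(t)+o(1)\). Hence
\(G=-\ddot Y-\cD Y\) equals \(\dot\alpha^2\) times a convex combination of
neighboring \(\mathbf g_k\), up to \(o(1)\).

Now replace \(\mathbf z_j,\mathbf z_k\) in~\eqref{eq:avg} by the corresponding
values of \(Y\). By~\eqref{eq:ext} and~\eqref{eq:small}, the error is
\(O(n^{-1/2}\Delta^{-1})\cdot O(n^{1/4}\Delta)=o(1)\). Take the convex combination
and multiply by \(\dot\alpha^2\). Since \(\Phi\) and \(Y\) are bounded,
\begin{equation}\label{eq:convex}
\Phi(s)\ge\Phi(t)+\ip{G(t)}{Y(s)-Y(t)}-o(1)\qquad(s,t\in[0,T]\cup\{\star\}).
\end{equation}

Put
\[
R=E-\Phi-\tfrac12\norm{\dot Y}^2,\qquad
\Lambda(t)=E(t)+\int_0^t\ip{\cD Y}{\dot Y}.
\]
By (D3), (D4), \eqref{eq:pad} and~\eqref{eq:pad2},
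\begin{equation}\label{eq:R}
R\ge-o(1),\qquad\int_0^T|R|=o(1).
\end{equation}
The index shift in~\eqref{eq:pad2} costs \(O(1/n)\) after averaging. By (D3), the
positive increments of \(E_k+\Delta\sum_{j\le k}\ip{b_j}{v_j}\) sum to
\(O(N\Delta^2+n\Delta)=o(1)\). Averaging shows that \(\Lambda\) is uniformly within
\(o(1)\) of a nonincreasing function. Also, \eqref{eq:pad} and~\eqref{eq:pad2} give
\begin{equation}\label{eq:ends}
\norm{\dot Y(0)}^2\le\norm{v_0}^2+o(1),\qquad
\norm{\dot Y(T)}^2\le\norm{v_N}^2+o(1).
\end{equation}

Finally, append to \(Y\) one coordinate \(\gamma(t-T/2)\), where \(\gamma>0\) tends
to zero. If \(v_0=0\), let it tend to zero so slowly that the previous value of
\(\norm{\dot Y(0)}\) is \(o(\gamma^2)\). This preserves
\eqref{eq:convex}--\eqref{eq:ends} and the property of \(\Lambda\).

\emph{Step 4: the heat.} Fix \(\eta_0>0\). Define \(D\) by the linear equation
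\[
\dot D=-\dot\Lambda-\tfrac23\theta\,(D+R+\eta_0),\qquad D(0)=C_1\eta_0 .
\]
With \(I(t)=\exp(\frac23\int_0^t\theta)\),
\[
I(t)\bigl(D(t)+\eta_0\bigr)=(C_1+1)\eta_0-\int_0^tI\,d\Lambda-\int_0^t\dot IR
\ge(C_1+1)\eta_0-o(1).
\]
For the first integral, the nonincreasing approximation of \(\Lambda\) contributes
with a favorable sign. The remainder is \(o(1)\) after integration by parts. The
second integral is \(o(1)\) by~\eqref{eq:R}. Taking \(C_1=5\max I\) gives
\(D\ge3\eta_0\) and \(D+R\ge2\eta_0\) for large \(N\). Put
\[
U=E+D-\tfrac12\norm{\dot Y}^2=\Phi+R+D,\qquad
a^2=\tfrac23(D+R+\eta_0)\ge2\eta_0 .
\]
Then \(\dot U=-\ip{\cD Y+\ddot Y}{\dot Y}-\theta a^2\), which is~\eqref{eq:H1}.
Moreover,
\[
U-\tfrac32a^2=\Phi-\eta_0,\qquad U-\tfrac12a^2\ge\Phi+\eta_0 .
\]
With~\eqref{eq:convex}, this gives~\eqref{eq:H2} for large \(N\). So \((Y,U,a)\) is
a heated path. The total \(U+\frac12\norm{\dot Y}^2\) equals \(E_0+C_1\eta_0\) at
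time \(0\) and is at least \(E_N\) at time \(T\). By~\eqref{eq:ends} and (D3),
\begin{equation}\label{eq:UT}
U(T)\ge E_N-\tfrac12\norm{v_N}^2-o(1)\ge\varphi(z_N)-o(1).
\end{equation}

\emph{Step 5: realization.} Apply Theorem~\ref{thm:real} with
\(\epsilon=o(\gamma^2)\). The solution \(X=(Y,\xi)\) satisfies the required bounds
on the position and the two energies, with error \(C_1\eta_0+o(1)\).

If \(v_0=0\), the vector \(P=\dot X(0)\) satisfies
\[
\ip P{\dot X(t)}\ge\gamma^2-o(\gamma^2)>0,\qquad
\ip P{X(0)}=-\gamma^2T/2+o(\gamma^2)<0 .
\]
So Lemma~\ref{lem:wall}(a) replaces \(X\) by an arbitrarily close solution from
rest.

Let \(Q\) be the unit vector along \((0,\gamma,\dot\xi(T))\). Here \(\gamma\) sits
in the appended coordinate, and the other coordinates of \(Y\) are set to zero.
The same estimates give \(\ip Q{\dot X}>0\) on \([0,T]\) and \(\ip Q{X(T)}>0\) for
the original solution. Thus the hypotheses of Lemma~\ref{lem:wall}(b) hold, and
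they persist under the approximation just made. Since
\(\ip Q{\dot X(T)}^2\ge a(T)^2-o(1)\), that lemma raises the final value of
\(F^\circ\) to at least \(U(T)-o(1)\). Use~\eqref{eq:UT} and choose
\(C_1\eta_0=\eta/2\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diss}]
\emph{The explicit method.} The function \(f^\circ\) is convex with
\(L\)-Lipschitz gradient. It is therefore the Moreau envelope, with parameter
\(1/L\), of a closed convex \(\varphi\ge\varphi(0)=0\). For \(k\ge1\), put
\[
g_k=\nabla f^\circ(\tx_k),\qquad p_k=\Delta g_k,\qquad
z_k=\tx_k-g_k/L,\qquad b_k=d_k+m\tx_k .
\]
Then \(g_k\in\partial\varphi(z_k)\) and
\(\varphi(z_k)=f^\circ(\tx_k)-\norm{p_k}^2/(2y)\). So (D2) holds with
\(\varepsilon_k=0\). Let \(M_k=\max_{j<k}(\norm{x_j}+\norm{v_j})\); then
\(b_k=O(M_k)\). From \(v_k=v_{k-1}-p_k-\Delta b_k\) we get, for \(k\ge2\),
\begin{align*}
(z_k-z_{k-1})/\Delta
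&=v_{k-1}-(\tau-y^{-1})p_{k-1}-y^{-1}p_k+O(\Delta M_k),\\
\tfrac12\norm{v_k}^2-\tfrac12\norm{v_{k-1}}^2
&=-\ip{p_k}{v_{k-1}}+\tfrac12\norm{p_k}^2-\Delta\ip{b_k}{v_k}
+O(\Delta M_k\norm{p_k}+\Delta^2M_k^2).
\end{align*}
Define
\[
E_k=\varphi(z_k)+\tfrac12\norm{v_k}^2+\tfrac12\bigl(y^{-1}-\tfrac12\bigr)\norm{p_k}^2,
\qquad\sigma=y^{-1}-\tfrac12-|\tau-y^{-1}| .
\]
The inequality \(\sigma>0\) is exactly~\eqref{eq:region}. Use
\(\varphi(z_k)-\varphi(z_{k-1})\le\ip{g_k}{z_k-z_{k-1}}\) and add the two
identities. The terms \(\ip{p_k}{v_{k-1}}\) cancel. The remaining quadratic form
is
\[
-\tfrac12\bigl(y^{-1}-\tfrac12\bigr)\bigl(\norm{p_k}^2+\norm{p_{k-1}}^2\bigr)
-(\tau-y^{-1})\ip{p_k}{p_{k-1}}\le-\tfrac\sigma2\norm{p_k}^2 .
\]
Absorbing the mixed error term gives
\begin{equation}\label{eq:energy}
E_k-E_{k-1}+\Delta\ip{b_k}{v_k}\le-\tfrac\sigma4\norm{p_k}^2+O(\Delta^2M_k^2).
\end{equation}

For the start, \(\norm{\nabla f(\xin)}^2\le2L\) gives \(\xin-x_0=O(\Delta)\).
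Inequality~\eqref{eq:interp} between \(\xin\) and \(x_0\) gives
\(f(x_0)+\norm{\nabla f(x_0)}^2/(2L)\le f(\xin)\). Since \(\tx_1=x_0\) and
\(y<2\),
\[
E_1=f^\circ(x_0)+\tfrac14\norm{p_1}^2+O(\Delta)\le f^\circ(\xin)+O(\Delta).
\]
Put \(z_0=z_1\) and \(E_0=E_1+\Delta|\ip{b_1}{v_1}|\).

We have \(M_k^2=O(1+\max_{j<k}E_j)\). So~\eqref{eq:energy} and Gronwall's
inequality bound \(E_k\) and \(M_k\). Summing~\eqref{eq:energy} then bounds
\(\sum_k\norm{p_k}^2\). This proves (D1)--(D4). Finally,
\(\xout-x_N=O(\Delta)\), and the descent lemma gives
\[
f(\xout)\le f(\tx_N)-\tfrac1{2L}\norm{\nabla f(\tx_N)}^2
=\varphi(z_N)+\tfrac m2\norm{\xout}^2+O(\Delta).
\]

\emph{The proximal method.} Put \(\varphi=f^\circ+\psi\), \(z_k=x_k\) and
\(E_k=\varphi(x_k)+\frac12\norm{v_k}^2\). Let \(s_k\in\partial\psi(x_k)\) be given by
the proximal step. Put \(g_k=\nabla f^\circ(\tx_k)+s_k\), \(p_k=\Delta g_k\) and
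\(b_k=d_k+m\tx_k\). Convexity and the descent lemma give (D2) with
\[
\varepsilon_k=\tfrac L2\norm{x_k-\tx_k}^2=\tfrac y2\norm{p_k+\Delta m\tx_k}^2 .
\]
Applying (D2) at \(x_{k-1}\) gives
\[
E_k-E_{k-1}+\Delta\ip{b_k}{v_k}\le\varepsilon_k-\tfrac12\norm{p_k+\Delta b_k}^2 .
\]
This implies~\eqref{eq:energy} with \(\sigma=1-y>0\), and (D1)--(D4) follow as
before. The endpoint claims hold with equality.
\end{proof}

\section{Proofs for Sections~\ref{sec:main} and~\ref{sec:cons}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:run} to the run of Proposition~\ref{prop:diss}, with a
smaller tolerance. Since \(v_0=0\), the solution starts from rest, and
\(\cE^\circ(0)=F^\circ(X(0))\). The positions are bounded and close. Restoring the
terms \(\frac m2\norm\cdot^2\) therefore preserves both value comparisons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
(a) The flow and the methods commute with the scaling
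\(F\mapsto F(s\,\cdot)/s^2\), \(X\mapsto X/s\). Hence Theorem~\ref{thm:main} gives
\(\limsup W_N\le W\). Conversely, fix \(F\in\cF_m\) and an initial point. For large
\(N\), \(F\) lies in \(\cF_{m,L}\). Both methods, with \(\psi=0\) in the second, are
consistent Euler-type schemes for a fixed Lipschitz equation. They converge to
its solution by Gronwall's inequality. Thus \(\liminf W_N\ge W\).

(b) For \(\zeta\in\C\setminus\{0\}\), put
\[
\chi=-(\zeta-1)^2/\zeta,\qquad
\vartheta=1+\tau(1-\zeta^{-1})-\chi/y,\qquad w=\bar\chi\vartheta .
\]
At \(\zeta=e^{i\omega}\), \(\omega=2\pi/q\), the number \(\chi\) is positive. If
\(\tau<\frac12\), then \(\arg w=\tau\omega+O(\omega^2)\), so \(|\arg w|<\pi/q\) for a
large integer \(q\). If \(y(1+2\tau)>4\), take \(q=2\); then
\(\vartheta=1+2\tau-4/y>0\). In either case, fix \(\zeta=\rho_0e^{i\omega}\) with
\(\rho_0>1\) so close to \(1\) that \(w\ne0\) and \(|\arg w|<\pi/q\). Then
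\(\Rea w>0\), and \(\Rea(we^{ij\omega})\le\Rea w\) for every integer \(j\).

In the plane \(\C\), prescribe \(\xin=x_0=1\) and \(x_k=\zeta^k\). Prescribe the
gradient zero at \(\tx_0:=\xin\), and the gradients required by~\eqref{eq:method}
at the other queries. Subtract \(m\tx_k\) from each to obtain \(g_k\), and put
\(z_k=\tx_k-g_k/(L-m)\). By~\eqref{eq:interp}, these data come from a function in
\(\cF_{m,L}\) if there are numbers \(\varphi_k\) with
\[
B_{jk}:=\Delta^2\bigl(\varphi_j-\varphi_k-\ip{g_k}{z_j-z_k}\bigr)\ge0
\]
for all pairs, including \(\star\). The values of its convex part are then
\(\varphi_k+\norm{g_k}^2/(2(L-m))\). For \(k\ge2\), uniformly,
\[
\Delta^2g_k=\zeta^{k-1}(\chi+O(\Delta)),\qquad
z_k=\zeta^{k-1}(\vartheta+O(\Delta)).
\]
Choose \(\Delta^2\varphi_k=\frac12\rho_0^{2k-2}\Rea w\) for \(k\ge2\), and
\(\varphi_0=\varphi_1=0\). For distinct \(j,k\ge2\),
\[
B_{jk}\ge\tfrac12(\rho_0^{j-1}-\rho_0^{k-1})^2\Rea w
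-O(\Delta)\rho_0^{2\max(j,k)},
\]
which is positive for small \(\Delta\). For a pair consisting of \(k\ge2\) and one
of \(\star,0,1\), the slack is
\((\frac12\Rea w+O(\Delta))\rho_0^{2k-2}-O(\rho_0^k)\). So only pairs in a fixed
finite set \(\{\star,0,\dots,k_0\}\) can fail, and they fail by \(O(1)\).

Append one coordinate, on which the objective is \(\lambda Lx^2/2\) with
\(0<\lambda<1\). It adds \(\frac12y\lambda(1-\lambda)(1+o(1))\) times the squared
difference of its queries to each \(B_{jk}\). Start it from \(1\). As
\(\Delta\to0\), its \(k\)th query tends to a polynomial in \(\lambda\) of degree
\(k\). For all but finitely many \(\lambda\), the limits with \(k\le k_0\) are
distinct and nonzero. Multiplying this coordinate by a large constant therefore
repairs all remaining pairs. For the resulting objective,
\(\norm{\xin}^2+Af(\xin)=O(N^2)\), while
\(\norm{\xout}\ge\rho_0^{N-1}(|\vartheta|-o(1))\). Rescaling proves the claim.
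\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
Choose \(T_0\ge1\) with \(2C_0e^{-2cT}\le e^{-2c'T}\) for all \(T\ge T_0\). Split
the steps after the first into blocks of length \(T\in[T_0,T_0+1]\). Use \(E_k\)
from the proof of Proposition~\ref{prop:diss}, and put
\(\hat E_k=E_k+\frac m2\norm{x_k}^2\).

Scale a block so that \(\hat E=1\) at its start; the case \(\hat E=0\) is
stationary. This bounds the initial position and velocity. For the explicit
method it also bounds \(p_k\), and hence the preceding velocity.
By~\eqref{eq:energy}, the block is \(C\)-dissipative with \(C\) independent of the
block. Theorem~\ref{thm:run} applies uniformly to the shifted dampings. Its
solution has energy at most \(1+o(1)\) at the start. At the end, its energy is at
least the final \(\hat E\) minus \(o(1)\). So the final \(\hat E\) is at most
\(C_0e^{-2cT}+o(1)\le e^{-2c'T}\) for small \(\Delta\). Multiply over the blocks.
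Within a block, \(\hat E\) grows by at most a constant factor, and \(\hat E_1\) is
bounded by a constant times the initial objective gap.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:price}]
(a) For \(y<2\), choose \(\tau\) satisfying~\eqref{eq:region} and
\(N=\lceil T\sqrt{L/y}\rceil\). Then \(\cF_{m,L}\subseteq\cF_{m,y/\Delta^2}\), and
Theorem~\ref{thm:value}(a) applies. Let \(y\uparrow2\) sufficiently slowly as
\(L\to\infty\).

(b), (c) By~\cite{DT22}, no deterministic first-order method has a dimension-free
asymptotic distance factor per oracle call below \(1-\sqrt{m/L}\) on
\(\cF_{m,L}\). Suppose a method with \(n\) calls has worst-case value \(W'\) for the
weights \((1,A)\). Each restart multiplies \(\norm x^2+Af(x)\) by at most \(W'\).
Restarting indefinitely gives \(W'\ge(1-\sqrt{m/L})^{2n}\). If
\(n\le pT\sqrt L\), then
\[
\liminf_{L\to\infty}W'\ge e^{-2p\sqrt m\,T}.
\]
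Together with (a), letting \(p\downarrow1/\sqrt2\) proves (b).

For (c), choose \(p\sqrt m<c<\sqrt{m/2}\), \(\theta=3c\) and \(K=0\). The function
\(F^\circ(X)+\frac12(m-2c^2)\norm X^2+\frac12\norm{\dot X+2cX}^2\) decays at least
as fast as \(e^{-2ct}\) along every solution~\cite[Theorem~3.1(a)]{PT}. Hence
\(W\le C_2e^{-2cT}\), with \(C_2\) independent of \(T\). For large \(T\), this is
strictly below \(e^{-2p\sqrt m\,T}\).
\end{proof}

\end{document}
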